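\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{^{[q]}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Strong vanishing for arbitrary homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A35, 13D40}
\begin{abstract}
We extend the theorem of Hara and Mehta--Srinivas on the tight closure of
parameters to all homogeneous ideals of a normal graded isolated singularity,
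in any dimension. The sum of the degrees of the parameters is replaced by two
numbers read from the Hilbert--Kunz density function.
\end{abstract}
\maketitle

\section{Introduction}

How deep in a ring must one go before the tight closure of an ideal becomes
larger than the ideal? In a normal graded ring over a perfect field, Smith
\cite{Sm} showed that $I^*\subseteq I+R_{\ge\delta+1}$ if $I$ is generated in
degrees at least $\delta$. Huneke and Vraciu \cite{HV} carried this over to
local rings by means of special tight closure. For parameters the exact answer
is given by the strong vanishing theorem, formulated by Huneke and Smith
\cite{HS} and proved by Hara \cite{Ha} and by Mehta and Srinivas \cite{MS}. In
a Cohen--Macaulay graded isolated singularity of dimension $d$ and large
characteristic, a system of parameters of degrees $d_1,\dots,d_d$ generates an
ideal with
$$
I^*=I+R_{\ge d_1+\dots+d_d}.
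$$
Huneke and Vraciu asked what the best theorem of this kind might be.

In dimension two, Brenner \cite{Br1} obtained inclusion and exclusion bounds
for all homogeneous primary ideals from the slopes of the syzygy bundle. They
coincide when the bundle is strongly semistable. Inclusion bounds are also
known in higher dimension, from free resolutions \cite{Br2} and for generic
forms \cite{BF}. Here we supply the corresponding exclusion bound.

The degrees of the generators of $I$ predict the asymptotic Hilbert function
of $R/I\q$. Let $\sigma$ be the point at which this prediction first fails,
capped as in Definition~\ref{numbers}, and let $\alpha$ be the point at which
the function reaches zero. We prove that
$$
I+R_{\ge\alpha}\ \subseteq\ I^*\ \subseteq\ I+R_{\ge\sigma-C/(p-1)},
$$
where neither $C$ nor the lower bound on $p$ depends on $I$. For parameters in
a Cohen--Macaulay ring, $\sigma=\alpha=d_1+\dots+d_d$, and this is the strong
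vanishing theorem. As applications we deepen the local bound of \cite{HV},
compute $I^*$ for two families of ideals of minimal Hilbert--Kunz multiplicity
and for ideals of finite projective dimension, and give an exclusion bound for
generic forms.

The result is not a computation of every tight closure. It requires an
isolated singularity, and it does not decide the degrees between the two
bounds. Some such gap is to be expected, since membership in a tight closure
can depend on the congruence class of $p$ \cite{BK}.

Throughout, $k$ is an algebraically closed field of characteristic $p$, and
$q=p^e$. The ring $(R,\m)$ is a normal standard graded domain over $k$, of
dimension $d\ge2$ and depth $t\ge2$, such that $X=\Proj R$ is smooth. We write
$F^e$ for the Frobenius functor. A class $\eta\in H_i(G)$ of a free complex $G$
gives classes $\eta^q\in H_i(F^eG)$. An element $z$ of $M=H_0(G)$ lies in
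$0^*_M$ if some $c\ne0$ kills $z^q$ for all large $q$. In particular
$I^*/I=0^*_{R/I}$. If $M$ is graded, so is $0^*_M$.

\begin{definition}\label{numbers}
Let $I=(f_1,\dots,f_n)$, where the $f_i$ are forms of degrees
$1\le d_1\le\dots\le d_n$. For real $x\ge0$ put
\begin{align*}
h(x)&=\lim_{q\to\infty}q^{1-d}\dim_k(R/I\q)_{\lfloor xq\rfloor},\\
\varphi(x)&=\frac{e(R)}{(d-1)!}\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}
\max\Big(0,\ x-\sum_{i\in S}d_i\Big)^{d-1}.
\end{align*}
Let $D=d_1+\dots+d_t$, with $D=\infty$ if $n<t$, and define
$$
\sigma=\sup\{x\le D: h=\varphi\text{ on }[0,x]\},\qquad
\alpha=\inf\{x: h=0\text{ on }[x,\infty)\}.
$$
\end{definition}

The function $h$ is Trivedi's {\it Hilbert--Kunz density function} \cite{Tr}.
She proved that, for $\m$-primary $I$, the limit exists, is continuous, and has
integral $e_{HK}(I)$. Existence for other ideals follows by adding a large power
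of $\m$. The function $\varphi$ is the same limit for the Euler characteristic
of the Koszul complex on $f_1^q,\dots,f_n^q$. The value $\infty$ is allowed for
$\sigma$ and $\alpha$, and $R_{\ge\infty}=0$.

Next we say what large characteristic means. Let $s$ be a linear form cutting
out a smooth divisor $H$ on $X$. Put $V^a=\Omega^a_X(\log H)\otimes\OO_X(H)$ for
$0\le a\le d-1$. Resolving the dual of $V^a$ and dualizing, we get an exact
sequence of vector bundles
\begin{equation}\label{cores}
0\to V^a\to L^0\to\dots\to L^{d-1}\to Q\to0,
\end{equation}
in which each $L^i$ is a sum of line bundles $\OO_X(j)$ with $j\ge0$. Let
$C\ge1$ be an integer bounding all the $j$ that occur, for all $a$.

\begin{definition}\label{large}
We say that $R$ has {\it large characteristic} if these choices can be made so
that $(X,H)$ lifts to $W_2(k)$, $p\ge d$, and $p>C+1$. We then fix them and put
$$
\epsilon=\frac{C}{p-1}<1.
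$$
\end{definition}

This covers reduction modulo $p$. A normal standard graded isolated singularity
in characteristic zero can be spread out, together with $H$ and the sequences
\eqref{cores}, over a smooth $\mathbb Z$-algebra. After shrinking the base, every
geometric fiber of positive characteristic satisfies Definition~\ref{large},
with the same $C$.

We will use two known results. The first combines the logarithmic decomposition
theorem of Deligne and Illusie \cite[4.2]{DI} with the fact that
$\Omega^\bullet_X(\log H)\to V^\bullet$ is a quasi-isomorphism of de Rham
complexes \cite[Lemma 3.3]{Ha}.

\begin{prop}\label{split}
If $(X,H)$ lifts to $W_2(k)$ and $p>\dim X$, then the map
$\OO_X\to F_*V^\bullet$ induced by Frobenius has a left inverse in the derived
category of $\OO_X$-modules.
\end{prop}

For the second, see \cite[Lemmas 6.4 and 6.5]{HH}. Fix the polynomial ring
$P\subseteq R$ on $d$ general linear forms. Then $R$ is finite and generically
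separable over $P$.

\begin{prop}\label{noether}
We have $R[P^{1/q}]\cong R\otimes_PP^{1/q}$, and there is a nonzero $c\in P$
such that $cR^{1/q}\subseteq R[P^{1/q}]$ for all $q$.
\end{prop}

\section{Main result}

From now on $R$ has large characteristic.

\begin{theorem}\label{main}
For every homogeneous ideal $I=(f_1,\dots,f_n)\subseteq\m$ we have
$$
I+R_{\ge\alpha}\ \subseteq\ I^*\ \subseteq\ I+R_{\ge\sigma-\epsilon}.
$$
In particular, if $\sigma=\alpha$ and no integer lies in
$[\alpha-\epsilon,\alpha)$, then $I^*=I+R_{\ge\alpha}$.
\end{theorem}

The substance is in the second inclusion. We show that an element of
$I^*\setminus I$ of degree $m<D$ forces non-Koszul relations on the $f_i^q$ in
degree at most $(m+\epsilon)q$. We also show that such relations are numerous
enough to be seen by $h$. Both facts come from one injectivity statement. Its
proof adapts the de Rham argument of \cite{Ha} and \cite{MS} from line bundles
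to complexes.

Call a bounded complex $E$ of vector bundles on $X$ {\it coconnective} if its
hypercohomology $H^i(X,E)$ vanishes for all $i<0$.

\begin{lemma}\label{step}
Suppose that $(F^*E)(j)$ is coconnective for $0\le j\le C$. Then $E$ is
coconnective, and the map
$$
H^0(X,E)\to H^0(X,(F^*E)(1)),\qquad \eta\mapsto sF^*\eta,
$$
is injective.
\end{lemma}

\begin{proof}
The complex $L^\bullet$ of \eqref{cores} has cohomology $V^a$ in degree $0$ and
$Q$ in degree $d-1$. Since $Q$ is locally free and $\dim X=d-1$, we have
$\Ext^d(Q,V^a)=0$. So $V^a$ is a direct summand of $L^\bullet$ in the derived
category. The complex $F^*E\otimes L^\bullet$ is filtered by sums of complexes
$(F^*E)(j)[-i]$ with $i\ge0$ and $0\le j\le C$. It is therefore coconnective,
and so is its summand $F^*E\otimes V^a$.

Now filter $E\otimes F_*V^\bullet$ by the degree $a$ of the forms. By the
projection formula, the $i$th cohomology of the $a$th graded piece is
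$H^{i-a}(X,F^*E\otimes V^a)$. This vanishes for $i<a$. Hence
$E\otimes F_*V^\bullet$ is coconnective, and its $H^0$ injects into
$H^0(X,F^*E\otimes V^0)$.

By Proposition~\ref{split}, the map $E\to E\otimes F_*V^\bullet$ is injective on
all cohomology groups. This gives both assertions, since the composite
$\OO_X\to F_*V^0=F_*\OO_X(1)$ is $g\mapsto sg^p$.
\end{proof}

Put $\ell_q=(q-1)/(p-1)$, so that $\ell_{pq}=p\ell_q+1$ and
$C\ell_q<\epsilon q<q$.

\begin{lemma}\label{iterate}
Suppose that, for infinitely many $q$, the complexes $(F^{e*}E)(j)$ are
coconnective for all $0\le j\le C\ell_q$. Then $s^{\ell_q}F^{e*}\eta\ne0$ for
every nonzero $\eta\in H^0(X,E)$ and every $q$.
\end{lemma}

\begin{proof}
Assume that the hypothesis holds for $pq$. If $0\le j\le C\ell_q$ and
$0\le j'\le C$, then $0\le pj+j'\le C\ell_{pq}$. So Lemma~\ref{step} applies to
$(F^{e*}E)(j)$, and the hypothesis holds for $q$. By descending induction it
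holds for all $q$.

Lemma~\ref{step} therefore applies to each complex $(F^{e*}E)(\ell_q)$. The
composite of the first $e$ resulting injections is
$\eta\mapsto s^{\ell_q}F^{e*}\eta$.
\end{proof}

To pass from $R$ to $X$, let $G=(\cdots\to G_1\to G_0)$ be a finite complex of
finitely generated graded free $R$-modules, and let $m$ be an integer. The basis
elements of degree at most $m$ span a subcomplex. Let $E_m(G)$ be the associated
complex of sheaves, twisted by $m$, with $G_i$ placed in cohomological degree
$-i$. Its terms are sums of line bundles $\OO_X(j)$ with $j\ge0$.

Since $R$ is normal, the complex of global sections of $E_m(G)$ is the degree
$m$ part of $G$. Also,
\begin{equation}\label{frob}
(F^{e*}E_m(G))(j)=E_{qm+j}(F^eG)\qquad\text{for }0\le j<q,
\end{equation}
because an integer $b$ satisfies $qb\le qm+j$ exactly when $b\le m$. The natural
maps
\begin{equation}\label{compare}
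H_i(G)_m\to H^{-i}(X,E_m(G))
\end{equation}
are compatible, through \eqref{frob}, with the operations $\eta\mapsto g\eta^q$
for $g\in R_j$.

\begin{lemma}\label{key}
Fix $m$ and $i\ge0$. Assume that:
\begin{enumerate}
\item for $j\ge t$, the module $G_j$ has no basis element of degree at most $m$;
\item for infinitely many $q$, the modules $H_j(F^eG)$ with $j>i$ vanish in all
degrees at most $(m+\epsilon)q$.
\end{enumerate}
Then $s^{\ell_q}\eta^q\ne0$ for every nonzero $\eta\in H_i(G)_m$ and every $q$.
\end{lemma}

\begin{proof}
The line bundles $\OO_X(u)$ have no cohomology in degrees $0<a<t-1$. By (1), the
complex $E_m(G)$ lives in cohomological degrees at least $1-t$. Thus the higher
cohomology of its terms contributes only to total degrees at least $0$. In other
words, the cone of
$$
\Gamma(X,E_m(G))\to R\Gamma(X,E_m(G))
$$
has no cohomology in negative degrees. So \eqref{compare} is injective on $H_0$
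and bijective on $H_j$ for $j>0$.

Condition (1) also holds for $F^eG$ and the degree $qm+u$, whenever $0\le u<q$,
so the same conclusion holds there. By \eqref{frob} and (2), the complex
$E=E_m(G)[-i]$ satisfies the hypothesis of Lemma~\ref{iterate}. The image of
$\eta$ in $H^0(X,E)$ is nonzero. Hence $s^{\ell_q}\eta^q$ has nonzero image in
hypercohomology.
\end{proof}

The next lemma turns one nonzero class into many. It is a version for homology of
the colon estimate \cite[Proposition 2.4]{Ab2} used in \cite{HV}. A related
growth estimate for graded ideals appears in \cite{Non}.

\begin{lemma}\label{growth}
There is an integer $N$ with the following property. Let $\eta\in H_i(G)$ be
homogeneous, and suppose that $s^N\eta^{q'}\ne0$ for some power $q'$ of $p$. Then
there is a power $q_1$ of $p$ such that
$$
g\eta^{qq_1}\ne0\quad\text{for all $q$ and all nonzero forms $g\in P$ of degree
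less than $q$.}
$$
Moreover, if $i=0$, then $\eta\notin0^*_{H_0(G)}$.
\end{lemma}

\begin{proof}
Take $c$ as in Proposition~\ref{noether}. The ring $R_s$ is regular, hence
strongly F-regular. Clearing denominators, we find $q_2$, $N$ and an $R$-linear
map $\psi:R^{1/q_2}\to R$ with $\psi(c^{1/q_2})=s^N$. Put $q_1=q_2q'$.

If $g\in P$ is a nonzero form of degree less than $q$, then $g^{1/q}$ is part of
a free basis of $P^{1/q}$ over $P$. Multiplying by $c$ and then projecting onto
this basis element gives an $R$-linear map $\phi:R^{1/q}\to R$ with
$\phi(g^{1/q})=c$.

Suppose that $g\eta^{qq_1}=0$. This says that the homology class
$\eta^{q_1}\otimes g^{1/q}$, with coefficients in $R^{1/q}$, is zero. Applying
$\phi$ gives $c\eta^{q_1}=0$. Applying $\psi$ in the same way gives
$s^N\eta^{q'}=0$, a contradiction.

Finally, suppose that $i=0$ and $\eta\in0^*_{H_0(G)}$. The elements killing
$\eta^q$ for all large $q$ form a nonzero homogeneous ideal. This ideal contains
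a nonzero form $g\in P$, contrary to what was just proved.
\end{proof}

Let $K$ be the Koszul complex on $f_1,\dots,f_n$, and write $K\q=F^eK$. Let $r_q$
be the least degree in which $H_1(K\q)$ is nonzero, with $r_q=\infty$ if there is
none.

\begin{lemma}\label{rigid}
For $i\ge2$, the module $H_i(K\q)$ vanishes in degrees less than $r_q+q$.
\end{lemma}

\begin{proof}
Use induction on $n$, the case $n\le1$ being trivial. Let $K'$ be the Koszul
complex on $f_1^q,\dots,f_{n-1}^q$. There are exact sequences
$$
H_i(K')(-qd_n)\to H_i(K')\to H_i(K\q)\to H_{i-1}(K')(-qd_n).
$$
The lowest nonzero graded piece of $H_1(K')$, if there is one, injects into
$H_1(K\q)$. So $H_1(K')$ vanishes in degrees less than $r_q$. For $i\ge2$, this
and the induction hypothesis show that both neighbors of $H_i(K\q)$ vanish in
degrees less than $r_q+q$.
\end{proof}

\begin{lemma}\label{relations}
We have $\liminf_{q\to\infty}r_q/q\ge\sigma$.
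\end{lemma}

\begin{proof}
Call the left side $\lambda$, and suppose that $\lambda<\sigma$. Choose
$0<\gamma<1/3$ with $\lambda+2\gamma<\sigma$. Choose a power $q_0>1/\gamma$ of $p$
such that
$$
r_{q_0}<(\lambda+\gamma)q_0\qquad\text{and}\qquad r_q>(\lambda-\gamma)q
\quad\text{for all }q\ge q_0.
$$
Put $m=r_{q_0}$, so that $(m+1)/q_0<\lambda+2\gamma<\sigma\le D$. By
Lemma~\ref{rigid},
\begin{equation}\label{higher}
H_i(K\q)_j=0\qquad\text{for }i\ge2,\ q\ge q_0,\ j\le(\lambda+2\gamma)q.
\end{equation}
Thus Lemma~\ref{key} applies to $G=K^{[q_0]}$, with $i=1$.

Take a nonzero $\eta\in H_1(G)_m$. Then $s^N\eta^{q'}\ne0$ as soon as
$\ell_{q'}\ge N$. Let $q_1$ be given by Lemma~\ref{growth}. Fix a real number
$0<y<1/(q_0q_1)$, and put
$$
x=\frac m{q_0}+y,\qquad \bar q=qq_1q_0.
$$
Then $\lfloor y\bar q\rfloor<q$, and $\eta^{qq_1}$ has degree $m\bar q/q_0$. So
multiplication by $\eta^{qq_1}$ embeds $P_{\lfloor y\bar q\rfloor}$ in
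$H_1(K^{[\bar q]})_{\lfloor x\bar q\rfloor}$.

Since $x<\lambda+2\gamma$, there is no higher homology in this degree, by
\eqref{higher}. Taking Euler characteristics gives
$$
h(x)-\varphi(x)=\lim_{\bar q\to\infty}\bar q^{\,1-d}
\dim_kH_1(K^{[\bar q]})_{\lfloor x\bar q\rfloor}\ \ge\ \frac{y^{d-1}}{(d-1)!}>0.
$$
This contradicts $x<\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z$ be a form of degree $m$ which is not in $I^*$. Then
$s^Nz^{q'}\notin I^{[q']}$ for some $q'$. By Lemma~\ref{growth}, multiplication by
$z^{qq_1}$ embeds $P_u$ in $(R/I^{[qq_1]})_{mqq_1+u}$ for all $u<q$. Hence
$$
h(m+y)\ge\frac{y^{d-1}}{(d-1)!}\qquad\text{for }0<y<1/q_1.
$$
So $m<\alpha$, which proves the first inclusion.

For the second, let $z\notin I$ be a form of degree $m<\sigma-\epsilon$. Then
$m<D$, so $K$ satisfies condition (1) of Lemma~\ref{key}. By
Lemma~\ref{relations}, we have $r_q>(m+\epsilon)q$ for all large $q$. Together
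with Lemma~\ref{rigid}, this gives condition (2) with $i=0$. Therefore
$s^{\ell_q}z^q\notin I\q$ for every $q$. Taking $\ell_q\ge N$ and applying
Lemma~\ref{growth}, we get $z\notin I^*$. As $I^*$ is homogeneous, the proof is
complete.
\end{proof}

\section{Applications}

We start with local rings. Let $(A,\n)$ be excellent and normal, with perfect
residue field and reduced associated graded ring. Huneke and Vraciu proved that
$J^*\subseteq J+\n^{\delta+1}$ whenever $J\subseteq\n^\delta$
\cite[Theorem 3.1]{HV}. Under a stronger hypothesis on the associated graded
ring, we get a bound governed by the relations on the generators of $J$.

\begin{theorem}\label{local}
Let $(A,\n)$ be a Noetherian local ring of characteristic $p$ with
$\gr_\n A\cong R$. Let $J=(a_1,\dots,a_n)\subseteq\n$, where the $a_i$ are nonzero
with initial forms $f_i$. Let $\sigma$ be the number attached to $f_1,\dots,f_n$.
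Then $J^*\subseteq J+\n^{m+1}$ for every integer $m$ with
$0\le m<\sigma-\epsilon$.
\end{theorem}

\begin{proof}
By induction on $m$, it suffices to show that an element $z\in J^*$ of order
exactly $m$ lies in $J+\n^{m+1}$. Choose $c\ne0$ with $cz^q\in J\q$ for large $q$.
Since $R$ is a domain, $cz^q$ has order $mq+\ord c$. By Lemma~\ref{relations},
this is less than $r_q$ for large $q$.

Write $cz^q=\sum b_ia_i^q$ with $w=\min_i(\ord b_i+qd_i)$ as large as possible.
Suppose that $w<\ord(cz^q)$. Then the classes of the $b_i$ in $R_{w-qd_i}$ give a
relation on the $f_i^q$ of degree $w<r_q$. It is a combination of Koszul
relations. Lifting this combination to $A$ and subtracting it increases $w$, a
contradiction.

Thus $w=\ord(cz^q)$, and the initial forms satisfy
$\bar c\,\bar z^q\in(f_1^q,\dots,f_n^q)$ for all large $q$. By
Theorem~\ref{main}, $\bar z\in(f_1,\dots,f_n)$. Hence $z\in J+\n^{m+1}$.
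\end{proof}

In dimension two, the syzygy bundle is strongly semistable exactly when the
Hilbert--Kunz multiplicity takes the least value allowed by the slope formula.
The next result is thus a counterpart in all dimensions of Brenner's degree
formula for strongly semistable bundles \cite{Br1}.

\begin{corollary}\label{minimal}
Let $I=(f_1,\dots,f_n)$ be $\m$-primary.
\begin{enumerate}
\item Suppose that $R$ is Cohen--Macaulay, that $n=d+1$, that $d$ of the $f_i$
form a system of parameters, and that $d_{d+1}\le d_1+\dots+d_d$. Put
$\nu=(d_1+\dots+d_{d+1})/2$. Then
$$
e_{HK}(I)\ge\int_0^\nu\varphi(x)\,dx.
$$
If equality holds and $p>2C+1$, then $I^*=I+R_{\ge\nu}$.
\item Suppose that all the $f_i$ have degree $\delta$ and that $n\ge2^{d-1}$. Put
$\nu=\delta/(1-n^{-1/(d-1)})$. Then
$$
e_{HK}(I)\ge\frac{e(R)\,\delta\,\nu^{d-1}}{d!}.
$$
If equality holds and no integer lies in $[\nu-\epsilon,\nu)$, then
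$I^*=I+R_{\ge\nu}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first check that $\nu\le D$ and that $h\ge\varphi$ on $[0,\nu]$.

In (1), the inequality $\nu\le D$ is the assumption on the degrees. The module
$R/I\q$ is the cokernel of multiplication by one of the $f_i^q$ on the quotient
of $R$ by the others, which form a regular sequence. Counting dimensions gives
$h\ge\varphi$.

In (2), we have $\nu\le2\delta\le D$. On $[0,2\delta]$, only the subsets $S$ with
$|S|\le1$ contribute to $\varphi$. So $h\ge\varphi$ there, by the presentation
$R(-q\delta)^n\to R$ of $R/I\q$. Since $\nu^{d-1}=n(\nu-\delta)^{d-1}$, we also
have
$$
\int_0^\nu\varphi=\frac{e(R)}{d!}\big(\nu^d-n(\nu-\delta)^d\big)
=\frac{e(R)\,\delta\,\nu^{d-1}}{d!}.
$$

In both cases $e_{HK}(I)=\int_0^\infty h\ge\int_0^\nu\varphi$. By continuity,
equality forces $h=\varphi$ on $[0,\nu]$ and $h=0$ on $[\nu,\infty)$. Then
$\alpha\le\nu\le\sigma$, and Theorem~\ref{main} applies. In (1) no integer lies in
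$[\nu-\epsilon,\nu)$, because $2\nu$ is an integer and $\epsilon<1/2$.
\end{proof}

For the maximal ideal of a hypersurface, the inequality in (1) is that of
Buchweitz and Chen \cite{BC}.

We turn to generic forms. A sequence of forms $g_1,\dots,g_n$ in $P$ is
{\it semi-regular} if multiplication by each $g_i$ on $P/(g_1,\dots,g_{i-1})$ is
injective or surjective in every degree. Fr\"oberg's conjecture \cite{Fr} predicts
that such sequences exist for all choices of degrees. This is known for $d\le3$
\cite{Fr,An}. The first inclusion below is the theorem of Brenner and
Fischbacher-Weitz \cite{BF}. The second leaves only $d-1$ degrees undecided,
whatever the ring.

\begin{corollary}\label{generic}
Let $R$ be Cohen--Macaulay and $k$ uncountable. Suppose that $P$ contains a
semi-regular sequence $g_1,\dots,g_n$ of degrees $1\le d_1\le\dots\le d_n$, where
$n\ge d$. Let $m_0$ be the least degree in which $P/(g_1,\dots,g_n)$ vanishes. If
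$I$ is generated by very general forms of $R$ of these degrees, then
$$
I+R_{\ge m_0+d-1}\ \subseteq\ I^*\ \subseteq\ I+R_{\ge m_0}.
$$
\end{corollary}

\begin{proof}
By semi-regularity, $g_1,\dots,g_d$ is a regular sequence, so $m_0\le D$.
Multiplication by $g_i$ into a degree $0\le j<m_0$ is not surjective, so it is
injective. Hence $H_1(g_1,\dots,g_n;P)$ vanishes in degrees less than $m_0$.

The ring $P$ is free over its subring of $q$th powers, with a basis in degrees
from $0$ to $d(q-1)$. The ring $R$ is free over $P$, with a basis in degrees from
$0$ to some $u$. So for $f_i=g_i$ we have
$$
r_q\ge qm_0\qquad\text{and}\qquad(R/I\q)_{q(m_0+d-1)+u}=0.
$$
For each $q$, these are open conditions on $(f_1,\dots,f_n)$. They therefore hold
for all $q$ when the forms are very general. The first, with Lemma~\ref{rigid},
gives $\sigma\ge m_0$. The second gives $\alpha\le m_0+d-1$. Since $\epsilon<1$,
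Theorem~\ref{main} finishes the proof.
\end{proof}

Finally, for modules of finite projective dimension the method determines the
tight closure in every degree. Aberbach \cite{Ab1} showed that this closure is
trivial over F-rational rings. Closures defined by kernels such as that of
\eqref{compare} are studied in characteristic zero in \cite{EMRS}.

\begin{prop}\label{finitepd}
Let $R$ be Cohen--Macaulay, and put $T=H^d_\m(R)_{\ge0}$. Let $M$ be a finitely
generated graded module of finite projective dimension, with minimal resolution
$G$. Then, for every $m$,
$$
(0^*_M)_m=\ker\big(M_m\to H^0(X,E_m(G))\big)\cong\Tor_d^R(M,T)_m.
$$
In particular, if $M=R/I$ has finite length and $G_d$ is generated in a single
degree $b$, then $I^*=I+R_{\ge b}$.
\end{prop}

\begin{proof}
Line bundles $\OO_X(j)$ have cohomology only in degrees $0$ and $d-1$, and $G$ has
length at most $d$. The complex $\widetilde G(m)$ resolves a sheaf, so it is
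coconnective. Its quotient by $E_m(G)$ consists of negative line bundles, so it has
no hypercohomology in degrees less than $-1$. Hence $E_m(G)$ is coconnective.

Applying $H^{d-1}(X,-)$ to the terms of $E_m(G)$ gives the complex
$(G\otimes T)_m$. The hypercohomology spectral sequence therefore yields an exact
sequence
$$
0\to\Tor_d^R(M,T)_m\to M_m\to H^0(X,E_m(G)).
$$

By the theorem of Peskine and Szpiro \cite{PS}, $F^eG$ is a resolution of $F^eM$.
So everything above applies to $F^eG$ as well. By \eqref{frob}, the complex
$E_m(G)$ satisfies the hypothesis of Lemma~\ref{iterate}. If $z\in M_m$ has nonzero
image in $H^0(X,E_m(G))$, it follows that $s^{\ell_q}z^q\ne0$ for all $q$. Thus
$z\notin0^*_M$, by Lemma~\ref{growth}.

Suppose instead that $z$ has zero image. Choose $u\ge0$ with $T_{\ge u}=0$, and a
nonzero $c\in R_u$. For $q>u$, the element $cz^q$ maps to zero in
$H^0(X,E_{qm+u}(F^eG))$. The terms of this complex are sums of $\OO_X(j)$ with
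$j\ge u$, and these have no higher cohomology. So $cz^q=0$, and $z\in0^*_M$.

For the last statement, note that $\Tor_d^R(M,T)\subseteq G_d\otimes T$ vanishes in
degrees less than $b$. In degrees at least $b$ it agrees with
$\Tor_d^R(M,H^d_\m(R))$, which is isomorphic to $M$ because $M$ has finite length.
\end{proof}

For example, let $R$ be Cohen--Macaulay, and suppose that the maximal minors of an
$r\times(r+d-1)$ matrix of forms of degree $\delta\ge1$ generate an $\m$-primary
ideal $I$. The Eagon--Northcott complex then gives
$I^*=I+R_{\ge(r+d-1)\delta}$, with a bound on $p$ that is independent of $r$ and
$\delta$.

\end{document}
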